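\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lval}{lval}
\DeclareMathOperator{\Fold}{Fold}
\DeclareMathOperator{\poly}{poly}

\title{A Square-Root Composition Theorem and\\ Complexity of Approximating Games with Overlapping Challenges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
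\maketitle

\begin{abstract}
In a \emph{$k$-source game}, the verifier draws $k$ independent challenges and shows some of them to each prover. The \emph{order} of the game is the largest number of challenges that one prover sees. Games of order one are the free games. For these, birthday repetition verifies {\sc 3SAT} with about $\sqrt n$ bits, and a quasi-polynomial algorithm shows that this is essentially the limit.

We show that the square root can be taken repeatedly once challenges overlap. Our \emph{square-root composition theorem} applies to any game whose verifier reads a few linear functions of the answers. It adds one source and one prover, shortens the answers from $\ell$ to $O(\sqrt\ell)$ symbols, and nearly preserves the value. Together with new algorithms, it gives the following results for games of size $N$.
\begin{itemize}
\item For fixed $k$, the value of a game of order $r$ can be approximated to any constant additive error in time $\exp(O(\log^{2^r}N))$. The exponent $2^r$ is optimal for every $r$, unless {\sc 3SAT} can be solved in time $2^{n^{1-\Omega(1)}}$.
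\item Approximating games with constantly many sources is equivalent, under randomized \emph{polynomial-time} reductions, to deciding exactly whether a graph has a clique of a given polylogarithmic size. This is a PCP theorem for limited nondeterminism, and it needs no hardness assumption.
\item With constantly many sources, the corresponding proof systems recognize exactly $\mathbf{AM}$. Approximation is quasi-$\mathbf{NP}$-hard with $\log\log N+2$ sources, and is not with $o(\log\log N)$ sources unless $\mathbf{NP}\subseteq\mathbf{SUBEXP}$.
\end{itemize}
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

The power of a multi-prover proof system depends on how its questions are correlated. With arbitrary correlations, such systems recognize $\mathbf{NEXP}$~\cite{BFL}. With independent questions, they recognize only $\mathbf{AM}$~\cite{AIM}. Games with independent questions are called \emph{free games}. They are a form of dense constraint satisfaction problem (CSP), and a standard starting point for proving quasi-polynomial hardness of approximation.

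That hardness comes from \emph{birthday repetition}. The idea goes back to work on unentangled quantum proofs~\cite{ABDFS}. It was formulated for games by Aaronson, Impagliazzo and Moshkovitz~\cite{AIM}, and Manurangsi and Raghavendra~\cite{MR} proved that it amplifies soundness. The picture that results is the following.

\begin{theorem}[\cite{AIM,MR}]\label{thm:old}
For every constant $\delta>0$, {\sc 3SAT} instances of size $n$ reduce to two-prover free games with messages of $\tilde O(\sqrt n)$ bits, completeness $1$ and soundness $\delta$. The value of a two-prover free game of size $N$ can be approximated to within $\delta$ in time $\exp(O(\log^2N))$.
\end{theorem}

Later work has sharpened the dependence on the error~\cite{Gol} and on the number of provers~\cite{BCCFM}. Two structural questions are left by Theorem~\ref{thm:old}. What lies between free games and general games? And is the hardness of such approximation problems a matter of completeness, as it is for $\mathbf{NP}$, or can it only be reached by subexponential reductions? The second question has become more pressing with the recent refutations of the Exponential Time Hypothesis (see~\cite{MIT}), on which the original lower bounds rested.

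We approach both questions by keeping the verifier's challenges independent and letting a prover see more than one of them.

\begin{definition}[$k$-source game]\label{def:game}
A $k$-source game $\cG$ is given by the following data.
\begin{itemize}
\item Finite sets $X_1,\dots,X_k$, called \emph{sources}. We write $X=X_1\times\dots\times X_k$.
\item A list of provers. Prover $j$ has a \emph{view} $S_j\subseteq[k]$ and a finite alphabet $\Sigma_j$.
\item A predicate $V:X\times\prod_j\Sigma_j\to\{0,1\}$.
\end{itemize}
A strategy $f$ consists of functions $f_j:\prod_{i\in S_j}X_i\to\Sigma_j$. Its value is $\E_{x\sim X}[V(x,(f_j(x_{S_j}))_j)]$, and $\val(\cG)$ is the largest value of a strategy. The \emph{order} of $\cG$ is $\max_j|S_j|$, and its \emph{size} is $N=|X|\prod_j|\Sigma_j|$.
\end{definition}

The first case beyond free games has three provers, who see $(x_1,x_2)$, $(x_2,x_3)$ and $(x_1,x_3)$. It is the dense CSP that asks for a labeling of the \emph{edges} of a complete tripartite graph, with one arbitrary constraint for each triangle. More generally, the order is $r$ when there are $r+1$ sources and each prover misses one of them, as in number-on-the-forehead communication~\cite{CFL}.

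Our main technical result says that every new source is worth another square root.

\begin{theorem}[Square-Root Composition; informal, see Theorem~\ref{thm:root}]
Suppose that no prover in $\cG$ sees every source, that answers lie in $\F^\ell$ for a large enough field $\F$, and that the verifier reads $O(1)$ linear functions of the answers. Then there is a game of the same kind, with one more source and one more prover, whose answers lie in $\F^{O(\sqrt\ell)}$ and whose value is nearly $\val(\cG)$.
\end{theorem}

The output has the same form as the input, so the theorem can be iterated. Starting from a linear PCP, $r$ iterations verify a circuit of size $n$ in a game of order $r$ with messages of $O(n^{1/2^r}\log n)$ bits (Theorem~\ref{thm:protocol}). The proof is elementary and does not use the PCP theorem or parallel repetition.

\subsection*{Games of Order $r$}

We match the composition theorem with an algorithm. It lowers the order of a game by one while squaring the length of the answers. The two results determine the exponent at every order.

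\begin{theorem}[Informal; see Theorem~\ref{thm:alg} and Corollary~\ref{cor:SH}]
Fix $k>r\geq1$. The value of a $k$-source game of order $r$ can be approximated to any constant additive error in time $\exp(O(\log^{2^r}N))$. An algorithm with running time $\exp(\log^{2^r-\eta}N)$, for any $\eta>0$, would solve {\sc 3SAT} in time $2^{n^{1-\Omega(1)}}$.
\end{theorem}

For example, the triangle problem above takes time $\exp(\log^{4\pm o(1)}N)$ under this assumption on {\sc 3SAT}. Both bounds extend to growing $k$, and they place the transition to quasi-$\mathbf{NP}$-hardness at $k=\Theta(\log\log N)$ (Corollary~\ref{cor:threshold}).

Manurangsi and Raghavendra~\cite{MR} also gave a polynomial-time $O(q^{1/i})$-approximation, for every constant $i$, for dense CSPs of constant value and alphabet size $q$. We prove the same guarantee for satisfiable games with any fixed number of sources (Theorem~\ref{thm:mult}). In contrast, the ratio $2^{\log^{1-\eta}N}$ cannot be achieved for every fixed number of sources unless $\mathbf{NP}\subseteq\mathbf{SUBEXP}$ (Corollary~\ref{cor:ratio}).

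\subsection*{A PCP Theorem for Limited Nondeterminism}

Exact problems with polylogarithmic witnesses have a completeness theory under polynomial-time reductions~\cite{PY}. A basic example is {\sc $\log^c$-Clique}: given an $n$-vertex graph and $\kappa\leq\log^cn$, decide whether the graph has a clique of size $\kappa$. We show that this family of exact problems has the same complexity as our family of approximation problems.

\begin{theorem}[Informal; see Theorem~\ref{thm:clique}]
For every $c$, {\sc $\log^c$-Clique} reduces in polynomial time to distinguishing value $1$ from value at most $\delta$ in games with $\log c+O(1)$ sources. For every $k$, additive approximation of $k$-source games reduces in randomized polynomial time to {\sc $\log^c$-Clique} for some $c$.
\end{theorem}

The equivalence is between the two families. We do not show that a fixed $k$ corresponds to a fixed $c$. The second reduction rests on a subsampling theorem, which also extends the collapse $\mathbf{AM}(k)=\mathbf{AM}$ of~\cite{AIM} to constantly many overlapping challenges (Corollary~\ref{cor:AM}).

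\subsection*{Relation to Earlier Work}

The idea of composing a proof system to shorten its answers is due to Arora and Safra~\cite{AS}. Our composition step combines two known tools. One is the Merlin--Arthur protocol for inner products of Aaronson and Wigderson~\cite{AW}. The other is the test of an interleaved code by a random linear combination~\cite{RVW,AHIV,BCIKS}. Lemma~\ref{lem:fold} is an elementary form of the property called mutual correlated agreement in~\cite{ACFY}. What we add is a way to run these tools in one round with one new independent source. The randomness that tests a prover is placed in a source that this prover already does not see.

Our algorithm builds on the method of responding optimally to a sample~\cite{AKK,AIM}. The new point is that the other provers' answers on the sample can be supplied by provers of lower order. Subsampling theorems for order one appear in~\cite{BHHS,AIM,BCCFM}. For constant alphabets, related sampling results for edge labelings are known from nondeterministic property testing~\cite{LV,GS}. Here we need a bound that is polynomial in the logarithm of the alphabet size. Networks of independent sources are also studied in causal inference~\cite{NW}, where the sources are hidden from the observer.

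\subsection*{Organization of the Paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:root} proves the composition theorem, and Section~\ref{sec:app} derives the lower bounds and the equivalence with clique problems. Section~\ref{sec:alg} contains the algorithms and the subsampling theorem, and does not depend on Sections~\ref{sec:root} and~\ref{sec:app}. Open problems are in Section~\ref{sec:open}.

\section{Preliminaries and Notations}\label{sec:prelim}

\subsection{Miscellaneous}

We write $[k]=\{1,\dots,k\}$, $\log$ for the binary logarithm and $\ln$ for the natural logarithm. The notation $x\sim X$ means that $x$ is uniform in $X$. For $x,z\in X_1\times\dots\times X_k$ and $S\subseteq[k]$, the restriction of $x$ to $S$ is $x_S$, and $[x_S;z]$ is the point that agrees with $x$ on $S$ and with $z$ elsewhere. All fields are finite and have characteristic two. Such a field $\F$ can be constructed deterministically in time $\poly(\log|\F|)$~\cite{Sho}.

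\subsection{Linear Games}

\begin{definition}[Linear game]
A $k$-source game is a \emph{linear game} over $\F$, of \emph{length} $\ell$ and with $Q$ \emph{queries}, if its provers are divided into $p\geq1$ \emph{linear} provers and any number of \emph{plain} provers so that the following hold.
\begin{itemize}
\item Linear prover $j\in[p]$ has a view $S_j\neq[k]$ and answers with a vector $a_j\in\F^\ell$.
\item For each $c\in[Q]$ there are an index $j_c\in[p]$ and a vector $u_c=u_c(x)\in\F^\ell$. The verifier's decision depends only on $x$, the answers of the plain provers, and the values $\ip{u_c}{a_{j_c}}$ for $c\in[Q]$.
\end{itemize}
\end{definition}

Plain provers are needed only in Section~\ref{sec:clique}.

\subsection{Satisfiability Hypothesis}

Our tight lower bound uses the hypothesis of Stearns and Hunt~\cite{SH}. It is also known as Weak ETH or Almost-ETH, and it is not affected by the refutations of ETH. See~\cite{MIT} for equivalent formulations.

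\begin{conjecture}[Satisfiability Hypothesis (SH)]
For every $\beta>0$, {\sc 3SAT} cannot be solved in time $2^{O(n^{1-\beta})}$, where $n$ is the total number of variables and clauses.
\end{conjecture}

We also use the weaker assumption that $\mathbf{NP}$ is not contained in $\mathbf{SUBEXP}=\bigcap_{\beta>0}\mathbf{DTIME}(2^{n^\beta})$.

\subsection{Some Useful Bounds}

\begin{fact}\label{fact:sets}
Let $A_1,\dots,A_s$ be subsets of a finite set, each of density at least $\beta>0$. If $A_i\cap A_j$ has density at most $\beta^2/2$ whenever $i\neq j$, then $s\leq2/\beta$.
\end{fact}

\begin{proof}
Let $Y$ be the number of sets that contain a random point, and let $\sigma=\E[Y]\geq s\beta$. Then $\sigma^2\leq\E[Y^2]\leq\sigma+s^2\beta^2/2\leq\sigma+\sigma^2/2$. Hence $\sigma\leq2$.
\end{proof}

The next two bounds are the maximal form of Hoeffding's inequality and the bounded differences inequality (see~\cite{BLM}).

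\begin{fact}\label{fact:max}
Let $\Phi$ be a family of at most $M$ functions from a finite set $\Omega$ to $[0,1]$, and let $z^1,\dots,z^t\sim\Omega$ be independent. Then
\[
\E\Big[\max_{\phi\in\Phi}\Big(\frac1t\sum_{h=1}^t\phi(z^h)-\E_{z\sim\Omega}[\phi(z)]\Big)\Big]\leq\sqrt{\frac{\ln M}{2t}}.
\]
\end{fact}

\begin{fact}\label{fact:mcd}
Let $Y$ be a function of $s$ independent random variables, such that changing any one of them changes $Y$ by at most $\Delta$. Then $\Pr[|Y-\E[Y]|\geq\eps]\leq2\exp(-2\eps^2/(s\Delta^2))$.
\end{fact}

\section{Square-Root Composition Theorem}\label{sec:root}

\begin{theorem}\label{thm:root}
Let $\cG$ be a linear game over $\F$ with $k$ sources, $p$ linear provers, $Q$ queries and length $\ell$. Let $1/\gamma\geq\max\{2,p\}$ be a power of two, and suppose that $|\F|\geq192\ell/\gamma^8$. Then there is a linear game $\sqrt\cG$ over $\F$ with $k+1$ sources, $p+1$ linear provers, $3Q+2p$ queries and length at most $4(Q+p)\sqrt\ell$, such that
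\[
\val(\cG)\leq\val(\sqrt\cG)\leq\val(\cG)+3\gamma.
\]
The plain provers keep their views and alphabets.
\end{theorem}

We first set up the encoding. Let $m=2^\mu$ be the least power of two with $m^2\geq\ell$, so that $m\leq2\sqrt\ell$. Pad all answers and query vectors of $\cG$ with zeros to length $m^2$. This does not change the value. Fix sets $H,Z\subseteq\F$ with $|H|=m$ and $|Z|=8m/\gamma^4$.

A \emph{curve} is a map from $\F$ to some $\F^d$ whose coordinates are polynomials of degree less than $m$. Two distinct curves agree on less than a $\gamma^4/8$ fraction of $Z$. We view $a\in\F^{m^2}$ as a list of rows $a(h)\in\F^m$ indexed by $h\in H$, and let $\hat a$ be the curve with $\hat a(h)=a(h)$ for all $h\in H$. Every curve in $\F^m$ equals $\hat a$ for exactly one $a$. Moreover,
\begin{equation}\label{eq:sum}
\ip ua=\sum_{h\in H}\ip{\hat u(h)}{\hat a(h)}.
\end{equation}

For $t=(t_1,\dots,t_\mu)\in\F^\mu$, define a linear map $\Fold_t:\F^m\to\F$ as follows. Split the input into halves $(w_0,w_1)$ and replace it by $w_0+t_1w_1$. Repeat with $t_2,\dots,t_\mu$, after which one symbol remains.

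The game $\sqrt\cG$ has the following sources and provers.
\begin{itemize}
\item For each linear prover $j$, choose a source outside $S_j$ and append to it a uniformly random \emph{seed} $t^j\in\F^\mu$. We write $x'=(x,t^1,\dots,t^p)$ for the joint value of the first $k$ sources. Source $k+1$ is a point $z\sim Z$.
\item Each linear prover $j$ becomes a \emph{row prover}. Its view is $S_j\cup\{k+1\}$, and it answers with $w_j\in\F^m$.
\item A new \emph{column prover} has view $[k]$. It answers with the coefficients of polynomials $e_1,\dots,e_p$ of degree at most $m-1$ and $g_1,\dots,g_Q$ of degree at most $2m-2$.
\item The plain provers keep their views. In particular, they do not see $z$.
\end{itemize}
The verifier accepts when all three of the following checks pass.
\begin{enumerate}
\item $e_j(z)=\Fold_{t^j}(w_j)$ for every $j\in[p]$.
\item $g_c(z)=\ip{\hat u_c(z)}{w_{j_c}}$ for every $c\in[Q]$.
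\item The verifier of $\cG$ accepts on $x$ and the plain answers, when the result of query $c$ is taken to be $\sum_{h\in H}g_c(h)$.
\end{enumerate}

Three lemmas relate the values of the two games.

\begin{lemma}\label{lem:complete}
$\val(\sqrt\cG)\geq\val(\cG)$.
\end{lemma}

{\bf Proof Idea.} Row prover $j$ sends the point $\hat a_j(z)$ of the curve that encodes its old answer. The column prover sees all the old sources, so it knows all these curves.

Let $\rho:Z\to\F^m$ be any function. Call a seed $t$ \emph{good for $\rho$} if the following holds for every $A\subseteq Z$ with $|A|\geq\gamma|Z|$: if $\Fold_t\circ\rho$ agrees with a curve on all of $A$, then $\rho$ also agrees with a curve on all of $A$.

\begin{lemma}\label{lem:fold}
For every $\rho:Z\to\F^m$, a random seed is good for $\rho$ with probability at least $1-\gamma^2$.
\end{lemma}

{\bf Proof Idea.} It suffices to treat one halving step. Two folds that agree with curves on a common set determine a curve that agrees with the unfolded function there. Few such curves exist, and each accounts for few bad seeds.

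Now fix a strategy for $\sqrt\cG$. Given $x'$, let $\rho_j(z)$ be the answer of row prover $j$ on $(x',z)$, and let $A(x')$ be the set of $z$ for which the verifier accepts. Let $L_j$ be the set of $a\in\F^{m^2}$ such that $\hat a$ agrees with $\rho_j$ on at least $\gamma|Z|$ points. Both $\rho_j$ and $L_j$ depend only on $x'_{S_j}$. Call $z$ \emph{ambiguous for $x'$} if some $L_j$ has distinct members $a,b$ with $\hat a(z)=\hat b(z)$. Define the \emph{decoded answer} $a_j(x'_{S_j},z)$ to be the first $a\in L_j$ with $\hat a(z)=\rho_j(z)$, or zero if there is none.

\begin{lemma}\label{lem:decode}
For every $x'$, at most a $\gamma$ fraction of $Z$ is ambiguous. Suppose that each $t^j$ is good for $\rho_j$, that $|A(x')|\geq\gamma|Z|$, and that $z\in A(x')$ is not ambiguous. Then the verifier of $\cG$ accepts on $x$, the decoded answers and the plain answers.
\end{lemma}

{\bf Proof Idea.} The first check forces each row prover to follow one curve on all of $A(x')$. The row provers do not know $A(x')$, but one shared point of it tells each of them which curve to choose.

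We deduce the theorem first and prove the lemmas afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:root}]
The row provers and the column prover each miss a source. The three checks read $2p$, $2Q$ and $Q$ linear functions of their answers. Each of these answers has at most $2m(Q+p)\leq4(Q+p)\sqrt\ell$ symbols, and we pad them to a common length. So $\sqrt\cG$ is a linear game with the stated parameters. Lemma~\ref{lem:complete} gives the first inequality.

For the second, fix an optimal strategy for $\sqrt\cG$. The seed $t^j$ lies in a source outside $S_j$, so it is independent of $\rho_j$. By Lemma~\ref{lem:fold}, the probability that some $t^j$ is not good for $\rho_j$ is at most $p\gamma^2\leq\gamma$. The probability that $z\in A(x')$ and $|A(x')|<\gamma|Z|$ is at most $\gamma$. The probability that $z$ is ambiguous is at most $\gamma$. By Lemma~\ref{lem:decode}, the verifier of $\cG$ therefore accepts the decoded and plain answers with probability at least $\val(\sqrt\cG)-3\gamma$.

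The seeds and $z$ are independent of $x$, so we can fix them without decreasing this probability. Each answer is then a function of the part of $x$ in its prover's view. This is a strategy for $\cG$.
\end{proof}

\subsection{$\cG$ vs $\sqrt\cG$: Encoding a Strategy}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
Take an optimal strategy for $\cG$, and let $a_j$ be the answer of linear prover $j$ on $x$. The plain provers ignore the seeds and answer as before. Row prover $j$ answers $\hat a_j(z)$. The column prover answers with the polynomials $e_j=\Fold_{t^j}\circ\hat a_j$ and $g_c=\ip{\hat u_c}{\hat a_{j_c}}$, which have the allowed degrees. Checks 1 and 2 always pass. By~\eqref{eq:sum}, check 3 passes exactly when the verifier of $\cG$ accepts.
\end{proof}

\subsection{Folding Preserves Agreement Sets}

\begin{proof}[Proof of Lemma~\ref{lem:fold}]
Consider a function $f=(f_0,f_1):Z\to\F^d\times\F^d$. Call $s\in\F$ \emph{bad for $f$} if there are a set $A_s\subseteq Z$ of density at least $\gamma$ and a curve $C_s$ such that $f_0+sf_1=C_s$ on $A_s$, while $f$ agrees with no curve on $A_s$. Fix such a pair $(A_s,C_s)$ for each bad $s$. We claim that at most $6|Z|/\gamma^2$ elements are bad.

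Let $L$ be the set of curves $P=(P_0,P_1)$ that agree with $f$ on at least a $\gamma^2/2$ fraction of $Z$. Fact~\ref{fact:sets} with $\beta=\gamma^2/2$ gives $|L|\leq4/\gamma^2$. We split the bad elements into two classes.

The first class consists of those $s$ with $C_s=P_0+sP_1$ for some $P\in L$. Since $f$ does not agree with $P$ on $A_s$, there is a point $z\in A_s$ with $f(z)\neq P(z)$ and
\[
(f_0(z)-P_0(z))+s\,(f_1(z)-P_1(z))=0.
\]
These two conditions force $f_1(z)\neq P_1(z)$, so the pair $(P,z)$ determines $s$. The first class thus has at most $4|Z|/\gamma^2$ elements.

Let $s\neq s'$ be bad elements outside the first class. The equations $P_0+sP_1=C_s$ and $P_0+s'P_1=C_{s'}$ define a curve $P$, and $f=P$ on $A_s\cap A_{s'}$. As $s$ is not in the first class, $P\notin L$. So $A_s\cap A_{s'}$ has density less than $\gamma^2/2$. By Fact~\ref{fact:sets}, the second class has at most $2/\gamma$ elements. This proves the claim.

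Let $\rho^{(\nu)}$ be the result of applying the first $\nu$ halving steps to $\rho$. The coordinate $t_\nu$ is independent of $\rho^{(\nu-1)}$. Hence the probability that some $t_\nu$ is bad for $\rho^{(\nu-1)}$ is at most
\[
\frac{6\mu|Z|}{\gamma^2|\F|}\leq\frac{48m^2}{\gamma^6|\F|}\leq\frac{192\ell}{\gamma^6|\F|}\leq\gamma^2.
\]
Suppose that no $t_\nu$ is bad, and let $A$ have density at least $\gamma$. If $\rho^{(\nu)}$ agrees with a curve on $A$, then so does $\rho^{(\nu-1)}$. Going from $\nu=\mu$ down to $\nu=1$ shows that $t$ is good for $\rho$.
\end{proof}

\subsection{$\sqrt\cG$ vs $\cG$: Decoding at a Shared Point}

\begin{proof}[Proof of Lemma~\ref{lem:decode}]
Fact~\ref{fact:sets} gives $|L_j|\leq2/\gamma$, so $L_j$ contains at most $2/\gamma^2$ pairs. The fraction of ambiguous points is therefore at most $p\cdot(2/\gamma^2)\cdot(\gamma^4/8)\leq\gamma$.

For the second statement, write $A=A(x')$. The polynomials $e_j,g_c$ and the plain answers are determined by $x'$. By check 1, $\Fold_{t^j}\circ\rho_j$ agrees with $e_j$ on $A$. Since $t^j$ is good, there is $b_j\in\F^{m^2}$ with $\hat b_j=\rho_j$ on $A$. Then $b_j\in L_j$ and $\hat b_j(z)=\rho_j(z)$. As $z$ is not ambiguous, $b_j$ is the decoded answer.

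By check 2, the polynomials $g_c$ and $\ip{\hat u_c}{\hat b_{j_c}}$ agree on $A$. They have degree at most $2m-2$, and $|A|\geq8m$, so they are equal. Equation~\eqref{eq:sum} gives $\sum_{h\in H}g_c(h)=\ip{u_c}{b_{j_c}}$. Check 3 now says that the verifier of $\cG$ accepts.
\end{proof}

\subsection{Iterating the Composition}

\begin{corollary}\label{cor:iterate}
Let $\cG$ be a linear game over $\F$ with $k$ sources, $p$ linear provers, $Q$ queries and length $\ell$, and put $R=Q+p$. Let $r\geq1$, let $1/\gamma\geq p+r$ be a power of two, and suppose that $|\F|\geq192\cdot16^rR^2\ell/\gamma^8$. Applying Theorem~\ref{thm:root} $r$ times gives a linear game $\cG_r$ with $k+r$ sources, $p+r$ linear provers and length at most $16^rR^2\ell^{1/2^r}$, such that
\[
\val(\cG)\leq\val(\cG_r)\leq\val(\cG)+3r\gamma.
\]
The added randomness consists of $O(r(p+r)\log(16^rR^2\ell))$ field elements. The running time of the verifier increases by $\poly(16^r,R,\ell,\log|\F|)$.
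\end{corollary}

\begin{proof}
Let $R_i$ and $\ell_i$ be the parameters after $i$ steps. Then $R_{i+1}=3R_i+1\leq4R_i$ and $\ell_{i+1}\leq4R_i\sqrt{\ell_i}$. By induction, $R_i\leq4^iR$ and $\ell_i\leq(4^iR)^2\ell^{1/2^i}$. In particular, the hypotheses of Theorem~\ref{thm:root} hold at every step. Step $i+1$ adds one point $z$ and $p+i$ seeds of $O(\log\ell_i)$ symbols each. Its verifier computes the previous query vectors once, interpolates them, and calls the previous decision procedure once.
\end{proof}

\section{Applications of the Square-Root Composition Theorem}\label{sec:app}

\subsection{Lower Bounds for Games of Order $r$}

\subsubsection{Reduction from Circuit Satisfiability}

Our starting point is a linear PCP~\cite{IKO}. We use the one given by the quadratic arithmetic programs of Gennaro, Gentry, Parno and Raykova~\cite{GGPR}, and include its short proof. A \emph{quadratic system} is a list of equations $A_c(w)B_c(w)=C_c(w)$, $c\in[M]$, where $A_c,B_c,C_c$ are affine functions of $w\in\F^{M'}$.

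\begin{lemma}[\cite{GGPR}]\label{lem:qap}
For every quadratic system with $M\leq|\F|$, there is a polynomial-time test that draws $y\sim\F$, makes four linear queries to a vector $(w,\pi)\in\F^{M'}\times\F^{M-1}$, and has the following properties. If $w$ is a solution, then some $\pi$ makes the test accept for every $y$. If $w$ is not a solution, then every $\pi$ is accepted with probability at most $2M/|\F|$.
\end{lemma}

\begin{proof}
Fix distinct $y_1,\dots,y_M\in\F$. Let $A$ be the polynomial of degree less than $M$ with $A(y_c)=A_c(w)$, and define $B$ and $C$ in the same way. View $\pi$ as a polynomial of degree at most $M-2$. The test checks that
\[
A(y)B(y)-C(y)=\pi(y)\prod_{c\in[M]}(y-y_c).
\]
Each of $A(y),B(y),C(y),\pi(y)$ is a linear function of $(w,\pi)$ plus a known constant. If $w$ is a solution, then the product divides $AB-C$, and we let $\pi$ be the quotient. Otherwise the two sides differ at some $y_c$, and both have degree at most $2M-2$.
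\end{proof}

Circuits below consist of NAND gates, and their size counts both inputs and gates.

\begin{theorem}\label{thm:protocol}
Given a circuit of size $n$, an integer $1\leq r\leq\log n$ and $\delta\in(0,1/2]$, there is a game with $r+1$ sources and $r+1$ provers, each of whom misses exactly one source, with the following properties.
\begin{itemize}
\item (Completeness) If the circuit is satisfiable, then the value is $1$.
\item (Soundness) Otherwise the value is at most $\delta$.
\item (Length) Each answer has $O(16^rn^{1/2^r}\log(n/\delta))$ bits. The challenges have $O(r^2\log n\log(n/\delta))$ bits in total.
\item (Uniformity) Given the circuit, the verifier runs in time $\poly(n,\log(1/\delta))$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\gamma$ be the largest power of two that is at most $\delta/(6(r+1))$. Let $\F$ be the smallest field with $|\F|\geq192\cdot16^r\cdot50n/\gamma^8$. Then $\log|\F|=O(\log(n/\delta))$.

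Take one variable for each input and each gate. Write $w_i\cdot w_i=w_i$ for each input $i$, and $w_i\cdot w_j=1-w_g$ for each gate $g$ with inputs $i,j$. Add an equation that sets the output to $1$. These $n+1$ equations have a solution exactly when the circuit is satisfiable.

Lemma~\ref{lem:qap} gives a linear game with the single source $y$, one linear prover with an empty view, four queries and length $2n$. Its value is $1$ if the circuit is satisfiable, and at most $2(n+1)/|\F|\leq\delta/2$ otherwise. Apply Corollary~\ref{cor:iterate} with $R=5$, and note that $3r\gamma\leq\delta/2$. The original prover misses only the first source, and each later prover misses only the source that was introduced with it.
\end{proof}

\subsubsection{Tight Hardness Based on SH}

\begin{corollary}\label{cor:SH}
Assume SH, and fix $r\geq1$ and $\eta,\delta\in(0,1/2]$. No algorithm with running time $\exp(O(\log^{2^r-\eta}N))$ distinguishes value $1$ from value at most $\delta$ in $(r+1)$-source games of order $r$ and size $N$.
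\end{corollary}

\begin{proof}
A {\sc 3SAT} instance of size $n$ is a circuit of size $O(n)$. The game of Theorem~\ref{thm:protocol} has $\log N=O(n^{1/2^r}\log n)$, and its predicate can be tabulated in time $N\cdot\poly(n)$. The algorithm would then solve {\sc 3SAT} in time $\exp(n^{1-\eta/2^r}\log^{O(1)}n)$.
\end{proof}

The bound extends to any $k>r$ by adding sources with one element.

\subsubsection{Hardness Based on $\mathbf{NP}\not\subseteq\mathbf{SUBEXP}$}

\begin{corollary}\label{cor:ratio}
Assume that $\mathbf{NP}\not\subseteq\mathbf{SUBEXP}$. For every $\eta\in(0,1)$ there is $k$ such that no polynomial-time algorithm distinguishes value $1$ from value at most $2^{-\log^{1-\eta}N}$ in $k$-source games.
\end{corollary}

\begin{proof}
By assumption, there is $\beta\in(0,1)$ such that circuit satisfiability is not in $\mathbf{DTIME}(2^{n^\beta})$. Apply Theorem~\ref{thm:protocol} with $\delta=2^{-n^{\beta/2}}$ and a constant $r$ such that $2^{-r}\leq\eta\beta/4$. Then $\log N=O(n^{(\beta/2)(1+\eta/2)})$. For large $n$, this gives both $\poly(N)\leq2^{n^\beta}$ and $\log^{1-\eta}N\leq n^{\beta/2}$.
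\end{proof}

\begin{corollary}\label{cor:threshold}
Consider the problem of distinguishing value $1$ from value at most $1/2$ in games of size $N$ with at most $k(N)$ sources. It is $\mathbf{NP}$-hard under quasi-polynomial time reductions when $k(N)=\log\log N+2$. It is not when $k(N)=o(\log\log N)$, unless $\mathbf{NP}\subseteq\mathbf{SUBEXP}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:protocol} with $\delta=1/2$ and $r=\lceil\log\log n\rceil$. Then $n^{1/2^r}\leq2$ and $16^r=O(\log^4n)$, so $n\leq N\leq\exp(\log^{O(1)}n)$. This proves the first statement.

If $k(N)=o(\log\log N)$, then the algorithm of Theorem~\ref{thm:alg} runs in time $\exp(\exp(\log^{o(1)}N))$. For $N\leq\exp(\log^{O(1)}n)$, this is at most $\exp(n^{o(1)})$.
\end{proof}

\subsection{Equivalence with Cliques of Polylogarithmic Size}\label{sec:clique}

\begin{theorem}\label{thm:clique}
\leavevmode
\begin{enumerate}
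\item Fix $c\geq1$ and $\delta>0$, and let $k=\lceil\log(c+1)\rceil+4$. There is a deterministic polynomial-time reduction from {\sc $\log^c$-Clique} to $k$-source games. It maps yes-instances to games of value $1$ and no-instances to games of value at most $\delta$.
\item Fix $k\geq1$ and $\eps\in(0,1/2]$. For some $c$, there is a randomized polynomial-time reduction that maps a $k$-source game $\cG$ and a rational $\alpha\in[0,1]$ to an instance of {\sc $\log^c$-Clique}. With probability at least $2/3$, the output is a yes-instance if $\val(\cG)\geq\alpha+\eps$, and a no-instance if $\val(\cG)\leq\alpha$.
\end{enumerate}
\end{theorem}

A clique has a short description, but checking it takes many lookups in a large graph. As in algebraic PCP constructions, we reduce these to one lookup in a low-degree extension of the graph. The address of that lookup has $O(\log n)$ bits, so a plain prover can send it in full.

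\begin{proof}[Proof of part 1]
We may assume that $n$ is large and that $\kappa\geq2$. Let $b=\lceil\log n\rceil$ and $d=\lceil b/\log b\rceil$. Choose $\F$ with $b^C\leq|\F|<2b^C$, where $C$ is a large constant depending on $c$. Then $|\F|^{2d}=\poly(n)$. Fix $B\subseteq\F$ of size $b$, and identify the vertices with distinct points of $B^d$. Let $P:\F^{2d}\to\F$ be the polynomial of individual degree less than $b$ that equals $1$ on pairs of adjacent vertices and $0$ on the rest of $B^{2d}$. It has total degree at most $2b^2$, and it can be tabulated in polynomial time.

Fix distinct elements $s_{ij}\in\F$ for $1\leq i<j\leq\kappa$. Consider as unknowns the points $v_1,\dots,v_\kappa\in\F^d$, the coefficients of a polynomial map $\Gamma:\F\to\F^{2d}$ of degree at most $\kappa^2$, and the coefficients of a polynomial $g$ of degree at most $2b^2\kappa^2$. Impose the conditions
\[
v_i\in B^d,\qquad\Gamma(s_{ij})=(v_i,v_j),\qquad g(s_{ij})=1.
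\]
The last two are affine. The first says that $\prod_{\beta\in B}(v-\beta)=0$ for each coordinate $v$ of each $v_i$, which we express with auxiliary variables for the partial products. We obtain a quadratic system with $O(b^2\kappa^2)$ variables and equations.

Define a linear game with two sources, $(y,s)\sim\F^2$ and $\tau\sim\F$. A linear prover with an empty view sends a vector $(w,\pi)$ as in Lemma~\ref{lem:qap}. A plain prover sees the first source and sends $\xi\in\F^{2d}$. The verifier accepts if
\begin{itemize}
\item[(i)] the test of Lemma~\ref{lem:qap} accepts at $y$,
\item[(ii)] $\sum_{\nu=1}^{2d}\tau^\nu\xi_\nu=\sum_{\nu=1}^{2d}\tau^\nu\Gamma_\nu(s)$, and
\item[(iii)] $P(\xi)=g(s)$.
\end{itemize}
This game has six queries and length $\ell=O(b^{2c+2})$.

If $v_1,\dots,v_\kappa$ form a clique, then we interpolate $\Gamma$ and set $g=P\circ\Gamma$ and $\xi=\Gamma(s)$. The verifier always accepts.

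Suppose that there is no clique of size $\kappa$, and fix a strategy. If $w$ is not a solution, then (i) holds with probability $O(b^2\kappa^2/|\F|)$. If $w$ is a solution, then $P(v_i,v_j)=0$ for some $i<j$, so $g$ and $P\circ\Gamma$ are distinct polynomials. They agree at $s$ with probability at most $2b^2\kappa^2/|\F|$. When they disagree, (iii) requires $\xi\neq\Gamma(s)$. Since $\xi$ does not depend on $\tau$, (ii) then holds with probability at most $2d/|\F|$. For large $C$, the value is at most $\delta/2$.

Apply Corollary~\ref{cor:iterate} with $r=k-2$ and a small constant $\gamma\leq\delta/(6r)$. The condition on $|\F|$ holds for large $C$. Since $2^r\geq4c+4$, each linear answer now has $O(\sqrt b\log b)$ bits. The challenges have $O(\log^2b)$ bits, and the plain answer has $O(\log n)$ bits. So the final game has polynomial size and can be written down in polynomial time.
\end{proof}

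\begin{proof}[Proof of part 2]
By Theorem~\ref{thm:sample}, we can replace each source with $K=\log^{O(1)}N$ random samples so that, with probability at least $2/3$, the new game $\cG'$ has value within $\eps/3$ of $\val(\cG)$.

We then use the reduction of~\cite{FGLSS}. Create a vertex for each pair $(x,a)$, where $x\in[K]^k$ and $a$ is a tuple of answers that the verifier of $\cG'$ accepts on $x$. Join $(x,a)$ and $(\tilde x,\tilde a)$ if $x\neq\tilde x$ and $a_j=\tilde a_j$ for every prover $j$ with $x_{S_j}=\tilde x_{S_j}$. A clique specifies a partial strategy together with a set of challenges on which it wins. So the clique number is $K^k\val(\cG')$.

Output this graph with $\kappa=\lceil(\alpha+\eps/2)K^k\rceil$. It has at most $K^kN$ vertices. After adding $N$ isolated vertices, $\kappa$ is polylogarithmic in the number of vertices.
\end{proof}

\subsection{Arthur--Merlin Protocols with Overlapping Challenges}

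A \emph{$k$-source protocol} for a language assigns a $k$-source game to each input. Challenges and answers are bit strings of polynomial length, and the verifier runs in polynomial time. The value is at least $2/3$ on inputs in the language and at most $1/3$ on other inputs. Theorem~\ref{thm:protocol} shows that overlapping challenges can save an arbitrary polynomial amount of communication. They do not, however, add any languages.

\begin{corollary}\label{cor:AM}
For every constant $k\geq1$, the languages that have $k$-source protocols are exactly those in $\mathbf{AM}$.
\end{corollary}

\begin{proof}
An $\mathbf{AM}$ protocol is a game whose only prover sees every source. Conversely, given a $k$-source protocol, Arthur samples the subgame of Theorem~\ref{thm:sample} with $\eps=1/10$ and sends the samples to Merlin. Since $\log q$ is polynomial, the subgame has polynomially many challenges. Merlin returns a complete strategy for it, and Arthur accepts if that strategy has value at least $1/2$.
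\end{proof}

\section{Approximation Algorithms for Games of Order $r$}\label{sec:alg}

We merge provers that have the same view, and add provers with one-letter alphabets where needed. A game then has one prover, with alphabet $\Sigma_S$, for each set $S$ in a downward closed family $\cS\subseteq2^{[k]}$. These changes preserve its size, order and value. Let $q\geq3$ be an upper bound on the alphabet sizes. In this section, predicates may take rational values in $[0,1]$.

Both algorithms remove provers by the following device.

{\bf Advice.} Let $S$ be a nonempty maximal member of $\cS$, and fix \emph{reference points} $z^1,\dots,z^t\in X$. An \emph{advice} for $S$ is a list of symbols $\alpha_{h,T}\in\Sigma_T$, for $h\in[t]$ and $T\in\cS\setminus\{S\}$. The symbol $\alpha_{h,T}$ is sent by the prover with view $S\cap T$, in addition to its usual answer. By maximality, $S\cap T$ is a proper subset of $S$. Given $x$ and the advice, the verifier can give each $a\in\Sigma_S$ the scores
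\[
V_h(a)=V\big([x_S;z^h],\,a,\,(\alpha_{h,T})_{T\neq S}\big),\qquad h\in[t].
\]
We use two properties of this construction.
\begin{itemize}
\item[(P1)] Under any strategy, the advice and the scores depend only on $x_S$. So an answer computed from the scores is a legal answer for the prover with view $S$. The advice never has to be checked.
\item[(P2)] For any strategy $f$ of the original game, the symbol $f_T([x_S;z^h]_T)$ depends only on $x_{S\cap T}$, so it can be sent as $\alpha_{h,T}$. We call this advice \emph{faithful to $f$}. The score $V_h(a)$ is then the payoff of the answer $a$ against $f$ on the challenge $[x_S;z^h]$.
\end{itemize}

\subsection{Reducing the Order by One}

\begin{lemma}\label{lem:reduce}
Let $\cG$ be a $k$-source game of order at most $r$, where $r\geq1$, with alphabets of size at most $q$. Let $t\geq1$. Each choice of $t$ reference points for every $r$-element set $S\subseteq[k]$ defines a game $\cG'$ on the same sources, of order at most $r-1$ and with alphabets of size at most $q^{1+4^kt}$, such that the following hold.
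\begin{enumerate}
\item Every strategy for $\cG'$ yields a strategy for $\cG$ with the same value.
\item For some choice of reference points, $\val(\cG')\geq\val(\cG)-2^k\sqrt{(\ln q)/(2t)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cS$ consist of all sets of size at most $r$, and let $S_1,\dots,S_M$ be those of size $r$. In $\cG'$, the provers with smaller views send their usual answers and an advice for each $S_j$. This adds at most $4^kt$ symbols to each answer. For each $j$, the verifier computes the first $a\in\Sigma_{S_j}$ that maximizes $\sum_hV_h(a)$. It then evaluates $V$ with these answers in place of those of the missing provers. The first statement follows from (P1).

For the second, let $f^0$ be an optimal strategy for $\cG$. Given $f^{j-1}$, draw the reference points for $S_j$ independently and uniformly. Let $f^j$ be obtained from $f^{j-1}$ by replacing the answer of prover $S_j$ with the answer computed from the advice faithful to $f^{j-1}$.

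Fix $x_{S_j}$. For $a\in\Sigma_{S_j}$, let $\phi(a)$ be the expected payoff of $a$ against $f^{j-1}$, and let $\hat\phi(a)=\frac1t\sum_hV_h(a)$. By (P2), $\hat\phi(a)$ is an average of $t$ independent samples with mean $\phi(a)$. Let $a^*$ be the old answer and $\hat a$ the new one. Since $\hat\phi(\hat a)\geq\hat\phi(a^*)$,
\[
\phi(a^*)-\phi(\hat a)\leq\big(\phi(a^*)-\hat\phi(a^*)\big)+\max_a\big(\hat\phi(a)-\phi(a)\big).
\]
The first term on the right has mean zero. By Fact~\ref{fact:max}, the second has mean at most $\sqrt{(\ln q)/(2t)}$. Averaging over $x_{S_j}$, we can fix the reference points for $S_j$ so that the value drops by at most this amount from $f^{j-1}$ to $f^j$.

Now let the provers of $\cG'$ give their usual answers according to $f^0$, and give the advice for each $S_j$ faithful to $f^{j-1}$. The verifier then computes exactly the answers of $f^M$. Since $M\leq2^k$, the second statement follows.
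\end{proof}

\subsection{Additive Approximation}

\begin{theorem}\label{thm:alg}
There is a deterministic algorithm that, given $\eps\in(0,1)$ and a $k$-source game $\cG$ of order $r\geq1$ and size $N$, finds a strategy of value at least $\val(\cG)-\eps$ in time
\[
\exp\Big(\big(2^{O(k)}\eps^{-2}\log N\big)^{2^r}\Big).
\]
\end{theorem}

\begin{proof}
We may assume that $3\leq q\leq N$. Let $\Lambda=3\cdot16^kk^2/\eps^2$, and define $b_r=\ln q\geq1$ and $b_{j-1}=\Lambda b_j^2$. Then $\Lambda b_j=(\Lambda\ln q)^{2^{r-j}}$.

Apply Lemma~\ref{lem:reduce} at orders $j=r,\dots,1$, with $t_j=\lceil4^kk^2b_j/\eps^2\rceil$. Since $b_j(1+4^kt_j)\leq\Lambda b_j^2$, the game of order $j$ has alphabets of size at most $e^{b_j}$. With the right reference points, each step loses at most $\eps/k$, so the total loss is at most $\eps$.

The last game has order zero, so a strategy for it is one answer. The algorithm tries all choices of reference points and all such answers, converts each into a strategy for $\cG$, and outputs the best one.

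There are at most $k2^kt_1\leq\Lambda(\Lambda\ln q)^{2^{r-1}}$ reference points, each with at most $N$ choices. As $2^{r-1}+1\leq2^r$, the total number of choices is at most $\exp((\Lambda\ln N)^{2^r})$. Each intermediate game has size at most $N\exp(2^kb_0)\leq\exp(2(\Lambda\ln N)^{2^r})$, and it can be tabulated from the previous game in time polynomial in this bound.
\end{proof}

\subsection{Multiplicative Approximation in Polynomial Time}

\begin{theorem}\label{thm:mult}
Fix $k$. Given an integer $i\geq2$ and a $k$-source game of value $1$ with alphabets of size at most $q\leq N$, one can find a strategy of value at least $q^{-1/i}$ in time $N^{\poly(i)}$.
\end{theorem}

For this result we track the \emph{logarithmic value} $\lval(\cG)=\max_f\E_x[\ln V(x,f(x))]$, where $f(x)$ is the tuple of answers and $\ln0=-\infty$. It is zero when $\val(\cG)=1$, and Jensen's inequality gives $\val(\cG)\geq e^{\lval(\cG)}$. The next lemma uses the standard regret bound for Bayesian mixtures (see~\cite{CL}).

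\begin{lemma}\label{lem:bayes}
Let $\cG$ have finite logarithmic value and alphabets of size at most $q$. Let $S$ be a nonempty maximal view, and let $t\geq1$. Each list of fewer than $t$ reference points defines a game $\cG'$ with views $\cS\setminus\{S\}$ and alphabets of size at most $q^{1+2^kt}$, such that the following hold.
\begin{enumerate}
\item Every strategy for $\cG'$ yields a strategy for $\cG$ with at least the same value.
\item For some list, $\lval(\cG')\geq\lval(\cG)-(\ln q)/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $s<t$ reference points, the provers of $\cG'$ send their usual answers and an advice for $S$. Let $\lambda$ be the distribution on $\Sigma_S$ proportional to $\prod_{h\leq s}V_h(a)$, or the uniform distribution if all these products vanish. The predicate $V'$ is the expectation of $V$ when the answer of prover $S$ is drawn from $\lambda$. By (P1), $\lambda$ depends only on $x_S$. Choosing the best answer for each $x_S$ proves the first statement.

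For the second, let $f$ attain $\lval(\cG)$, so that $V(x,f(x))>0$ for every $x$. The provers of $\cG'$ answer according to $f$ and give the advice faithful to $f$. Draw $z^1,\dots,z^t\sim X$ independently, and put
\[
W_s=\frac1{|\Sigma_S|}\sum_{a\in\Sigma_S}\prod_{h\leq s}V_h(a)>0.
\]
The part of $x$ outside $S$ has the same distribution as that of a fresh reference point. So if the first $s$ reference points are used, then $\E[\ln V']=\E[\ln(W_{s+1}/W_s)]$. Sum this over $s=0,\dots,t-1$. Since $W_0=1$, the sum is $\E[\ln W_t]$. Keeping only the term $a=f_S(x_S)$ in $W_t$ gives $\E[\ln W_t]\geq t\cdot\lval(\cG)-\ln q$. Some $s$ and some choice of reference points achieve at least the average.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Remove the nonempty views one at a time by Lemma~\ref{lem:bayes}, always taking a maximal one. When the current alphabets have size at most $q^u$, use $t=2^kiu$. This step lowers the logarithmic value by at most $(\ln q)/(2^ki)$ and replaces $u$ by $u(1+4^kiu)$. We start with $u=1$ and make fewer than $2^k$ steps. So $u$ and $t$ remain polynomial in $i$, and for some choice of reference points the last game has logarithmic value at least $-(\ln q)/i$. Its value is then at least $q^{-1/i}$.

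As before, we enumerate all reference points and all answers of the one remaining prover. There are $N^{\poly(i)}$ possibilities. Each intermediate predicate is a table of $N^{\poly(i)}$ rational numbers, each with $N^{\poly(i)}$ bits.
\end{proof}

\subsection{Subsampling}

To \emph{subsample} a source $X_i$, draw $K$ independent uniform elements of it and replace the source with $[K]$. The verifier interprets each index as the corresponding sample. Let $\cG|_K$ be the random game obtained by subsampling every source. The following theorem is proved in Appendix~\ref{app:sample}.

\begin{theorem}\label{thm:sample}
Fix $k$. For every $q\geq3$ and $\eps\in(0,1/2]$, there is $K_k(q,\eps)=\poly(\log q,1/\eps)$ with the following property. For every $k$-source game $\cG$ with alphabets of size at most $q$, and every $K\geq K_k(q,\eps)$,
\[
\val(\cG)\leq\E[\val(\cG|_K)]\leq\val(\cG)+\eps/2,
\]
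and $|\val(\cG|_K)-\val(\cG)|\leq\eps$ with probability at least $2/3$.
\end{theorem}

\section{Conclusion and Open Problems}\label{sec:open}

Free games are the first level of a hierarchy that leads to general multi-prover games. Each level takes a square root of the communication and doubles the exponent in the time needed for approximation. The constant levels together are equivalent to finding cliques of polylogarithmic size. The following questions remain.

\begin{itemize}
\item {\em Are free games equivalent to {\sc $\log$-Clique}?} Both problems can be solved in time $\exp(O(\log^2N))$, but Theorem~\ref{thm:clique} does not match individual levels.

\item {\em What is the exponent for a given family of views?} We have determined the worst case at each order. Sparser families, such as paths and long cycles, may have smaller exponents.

\item {\em What is the best running time for a $q^{1/i}$-approximation?} The exponent in Theorem~\ref{thm:mult} is a large polynomial in $i$. The additive case suggests $i^{2^r-1}$.

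\item {\em Can Corollary~\ref{cor:threshold} be proved under polynomial-time reductions?} One obstacle is that the number of queries grows by a constant factor in each composition.

\item {\em Can the square root be iterated for unentangled quantum proofs?} Our results give no new bound for $\mathbf{QMA}(2)$, injective tensor norms or {\sc Small Set Expansion}. The composition relies on challenges that the verifier draws and hides from particular provers.
\end{itemize}

\appendix

\section{Proof of the Subsampling Theorem}\label{app:sample}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Restricting an optimal strategy to the samples gives $\val(\cG)\leq\E[\val(\cG|_K)]$. We prove the upper bound by induction on $k$. For $k=0$ there is nothing to sample, and we set $K_0=1$. For $k\geq1$, put
\[
\theta=\frac{\eps}{4k},\qquad K'=K_{k-1}(q,\theta),\qquad K_k(q,\eps)=\left\lceil\frac{2^k(K')^{k-1}\ln q}{\theta^2}\right\rceil.
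\]
For fixed $k$, this is polynomial in $\log q$ and $1/\eps$. Let $K\geq K_k(q,\eps)$.

We first subsample only the last source. Let $Y=(y_1,\dots,y_K)$ be the samples and $\cG^Y$ the resulting game. Let $g$ range over the strategies of the provers who do not see source $k$. Once $g$ and a value $y\in X_k$ are fixed, the remaining provers play a $(k-1)$-source game $\cG_{g,y}$ with alphabets of size at most $q$. They can choose their strategy separately for each $y$. Hence
\[
\val(\cG)=\max_g\E_{y\sim X_k}[\val(\cG_{g,y})],\qquad
\val(\cG^Y)=\max_g\frac1K\sum_{h=1}^K\val(\cG_{g,y_h}).
\]

For the analysis, let $U$ consist of $K'$ independent samples from each of the first $k-1$ sources. Let $\phi_{U,g}(y)$ be the value of $\cG_{g,y}$ subsampled according to $U$. By the induction hypothesis, for all $g$ and $y$,
\[
\val(\cG_{g,y})\leq\E_U[\phi_{U,g}(y)]\leq\val(\cG_{g,y})+\theta.
\]
It follows that
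\begin{align*}
\val(\cG^Y)&\leq\max_g\E_U\Big[\frac1K\sum_h\phi_{U,g}(y_h)\Big]\\
&\leq\val(\cG)+\theta+\E_U\Big[\max_g\Big(\frac1K\sum_h\phi_{U,g}(y_h)-\E_y[\phi_{U,g}(y)]\Big)\Big].
\end{align*}
For fixed $U$, the function $\phi_{U,g}$ depends only on the answers of $g$ to questions drawn from $U$. So there are at most $q^{2^{k-1}(K')^{k-1}}$ such functions. By Fact~\ref{fact:max} and the choice of $K$, the expectation of the last term over $Y$ is at most $\theta$. Therefore $\E[\val(\cG^Y)]\leq\val(\cG)+2\theta$.

This argument applies to every $k$-source game with alphabets of size at most $q$, and to any one of its sources. Subsampling the $k$ sources in turn gives $\E[\val(\cG|_K)]\leq\val(\cG)+2k\theta=\val(\cG)+\eps/2$.

Finally, changing one of the $kK$ samples changes the predicate on at most a $1/K$ fraction of the challenges, and so changes $\val(\cG|_K)$ by at most $1/K$. By Fact~\ref{fact:mcd}, $\val(\cG|_K)$ deviates from its mean by at least $\eps/2$ with probability at most $2\exp(-\eps^2K/(2k))$. This is less than $1/3$ because $K\geq16k^2/\eps^2$.
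\end{proof}

\end{document}
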